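\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\<{\langle}\def\>{\rangle}\def\1{{\bf 1}}
\def\eps{\varepsilon}\def\K{{\mathcal K}}\def\H{{\mathcal H}}\def\Er{{\mathcal E}}
\def\Var{\operatorname{Var}}

\begin{document}
\title{\Large\bf Steady-state fluctuations and current statistics\\ for diffusions annihilating through a membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the open version of the annihilating diffusion model of Chen and Fan. Positive and negative charges are injected into two adjacent domains, annihilate near the interface, and are harvested at contacts. We prove that the non-equilibrium steady state has Gaussian fluctuations with an explicit long-range covariance, and we compute the shot noise of the current. We also prove the additivity principle for large deviations of the current near its mean, with time and particle number tending to infinity in any order. An example shows that a dynamical phase transition can occur far from the mean. The results hold in every dimension, with no smallness condition on the source or the annihilation rate. The main tools are a Boltzmann--Gibbs principle that is uniform in time and a description of the history of the system as a repulsive gas of monomers and dimers.
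\end{abstract}

\tableofcontents

\section{Introduction}

Chen and Fan \cite{CF17a,CF17b} proposed a particle model for charge transport in a solar cell. Positive and negative charges perform reflected diffusions in adjacent Lipschitz domains $D_+,D_-\subset\R^d$. Two opposite charges within distance $\delta_N$ of a common point of the interface $I$ annihilate at a rate of order $1/(N\delta_N^{d+1})$, where $N$ is the scale of the number of particles. A charge that reaches a contact $\Lambda_\pm$ is harvested. The purpose of the model is to relate this mechanism to the electric current at the contacts.

The hydrodynamic limit was obtained in \cite{CF17b}. Gaussian fluctuations were obtained in \cite{CF16} for a system without contacts, on a short time interval, and assuming $\liminf N\delta_N^{2d}>0$. The time restriction comes from a series expansion of the correlation functions. A working cell is in the opposite situation. Charges are supplied continuously and the system settles in a steady state that carries a current. This state is neither reversible nor explicit, and a short-time expansion does not reach it.

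We treat this situation here. We add a constant source of charges and assume only that $N\delta_N^{d-1}\to\infty$ (for $d=1$, that $N/\log(1/\delta_N)\to\infty$). We prove the following.
\begin{enumerate}
\item The steady state is reached in time $O(\log N)$. Its fluctuation field converges to a stationary Ornstein--Uhlenbeck process (Theorem \ref{T:field}).
\item The charge harvested in time $T$ is asymptotically normal, and its Fano factor is one plus an explicit interface integral (Theorem \ref{T:noise}).
\item Near the origin, the scaled cumulant generating function of the currents converges as $N,T\to\infty$. The limit is analytic and is computed from a \emph{time-independent} boundary value problem (Theorem \ref{T:add}).
\item This formula can fail far from the origin (Theorem \ref{T:dpt}).
\end{enumerate}
The proofs use little geometry. They also cover fractal interfaces and the bulk reaction $A+B\to\emptyset$.

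The Boltzmann--Gibbs principle goes back to Brox and Rost \cite{BR}. Non-equilibrium fluctuations on bounded time intervals are studied in \cite{Di,BDP,JM}, among others. Steady states are harder. For the symmetric exclusion process, whose correlation equations close, see \cite{LMO}. The closest nonlinear result we know is that of Gon\c calves, Jara, Marinho and Menezes \cite{GJMM}. It treats a translation invariant reaction-diffusion model in dimension $d\le3$ under a smallness condition on the reaction. See \cite{CLT} for a critical case, and \cite{BeDu,BS} for time-uniform results on mean-field diffusions with regular interactions.

The additivity principle was conjectured by Bodineau and Derrida \cite{BD}. It says that the cheapest way to sustain an atypical current does not depend on time. It can fail \cite{BDGJL}, and symmetry-breaking transitions have been predicted \cite{BKL}. The exchange of the two limits is a separate problem, solved in \cite{BGL} for the weakly asymmetric exclusion process. For systems with reactions there are large deviation principles on bounded time intervals \cite{BLa}, formal computations \cite{Me}, and exact results for one-dimensional free-fermion models \cite{KSZ}. We know of no earlier proof of the additivity principle for a nonlinear reaction-diffusion system in general geometry.

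Our results have some limitations. The fields converge in the sense of finite-dimensional distributions. The two species are injected independently, not in pairs. The contacts are essential, so the closed system of \cite{CF16} is not a special case.

\section{Notations}

\begin{tabular}{ll}
$\|\cdot\|$, $|s|$ & uniform norm of a function, maximum norm of a vector\\
$\<f,\eta\>$, $\<f,f'\>$ & $\int f\,d\eta$ and $\int ff'\,dm$; a density is identified with its measure\\
$f\otimes f'$, $f\oplus f'$ & the functions $f(x)f'(y)$ and $f(x)+f'(y)$\\
$\<\ell,\theta\>$ & $\int\theta\,d\ell$, for a symmetric measure $\ell$ on pairs $(x,y)$\\
$\ell[\theta]$ & the first marginal of the measure $\theta\,d\ell$\\
$\ell f$, $\ell\eta$ & $\ell[1\otimes f]$ and, if $\ell$ has a density, $\int\ell(\cdot,y)\eta(dy)$\\
$\chi$ & the function equal to $\pm1$ on $\bar E_\pm$\\
$\|\cdot\|_p$ & the norm of $L^p(\P)$
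\end{tabular}

\medskip\noindent The constants $C,c>0$ may change from line to line. They do not depend on $N$ or on any time parameter.

\section{Model description and assumptions}

\begin{assumption}[Motion]\label{A:1}
$\bar E$ is a compact metric space, the disjoint union of compact sets $\bar E_+$ and $\bar E_-$. The set $E=E_+\cup E_-$ is open and dense in $\bar E$ and carries a finite measure $m$. The process $X$ is an $m$-symmetric Hunt process on $E$ that does not move between $E_+$ and $E_-$. Its transition density extends continuously to $(0,\infty)\times\bar E^2$, and $p_t(x,y)\le Ct^{-\gamma}e^{-ct}$ for some $\gamma\ge0$.
\end{assumption}

The lifetime $\zeta$ of $X$ is the time of harvest. We write $P_t$ for the semigroup and $G=\int_0^\infty P_t\,dt$. These operators act on measures through their kernels.

\begin{assumption}[Annihilation potential]\label{A:2}
Each $\ell_N\ge0$ is a bounded symmetric Borel function on $E^2$ that vanishes on $E_+^2\cup E_-^2$. The measures $\ell_N\,m\otimes m$ converge weakly on $\bar E^2$ to a finite measure $\ell_\infty$. For some $\beta\in(0,1)$, the function $\kappa_N=\ell_N1$ satisfies $\|P_t\kappa_N\|\le Ct^{-\beta}$ for $t\le1$.
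\end{assumption}

\begin{assumption}[Annihilation distance]\label{A:3}
For independent copies $X,X'$ started at $x,y$,
\[
\eps_N:=\frac1N\sup_{x,y}\E_{x,y}\int_0^\infty\ell_N(X_t,X'_t)\,dt\longrightarrow0 .
\]
\end{assumption}

These assumptions are in force throughout. The source is a bounded Borel function $g\ge0$ with $\<g,\1_{E_\pm}\>>0$. Particles are born at rate $Ng\,dm\,dt$ and move as independent copies of $X$. A pair at $(x,y)$ annihilates at rate $\ell_N(x,y)/N$.

We construct the system on the whole time axis. Let $\nu$ be the measure on paths $\omega$ obtained by choosing a birth time $t_\omega\in\R$ and a birth place according to $dt\otimes g\,dm$, and then running $X$ until harvest. The \emph{free particles} form a Poisson process of intensity $N\nu$. Each pair carries an independent standard exponential variable. The pair \emph{rings} when $N^{-1}\int^t\ell_N(\omega_r,\omega'_r)\,dr$ reaches that variable. If both particles are alive at that time, both are annihilated.

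The free particles form an infinite-server queue, so there are arbitrarily early and late times at which none is present. The construction is therefore well defined and stationary. We write $\eta_t$ for the counting measure of the living particles.

\begin{example}[The membrane model]\label{Ex:CF}\rm
Let $\bar E_\pm$ be disjoint copies of $\bar D_\pm$, let $m$ be Lebesgue measure, and let $X$ be reflected Brownian motion killed on nonempty closed regular sets $\Lambda_\pm\subset\partial D_\pm\setminus I$. As in \cite{CF17b}, let $\ell_N\le C\delta_N^{-d-1}$ be supported on pairs within distance $\delta_N$ of a common point of $I$. Normalize it so that $\ell_N\,dx\,dy$ converges on $\bar D_+\times\bar D_-$ to $\lambda\,d\sigma$, carried by the diagonal of $I$. Here $\sigma$ is surface measure.

Assumptions \ref{A:1} and \ref{A:2}, with $\beta=1/2$, follow from (2.2), (2.3), (2.6) and Proposition 2.3 of \cite{CF17b}. These give Gaussian bounds, continuity of the killed kernel, and a uniformly positive chance of harvest in bounded time. For $t\le1$ they also give $\E_{x,y}\ell_N(X_t,X_t')\le C\min(\delta_N^{-d-1},t^{-(d+1)/2})$. Hence $\eps_N\le C/(N\delta_N^{d-1})$ for $d\ge2$, and $\eps_N\le C\log(1/\delta_N)/N$ for $d=1$. The symmetric reflected diffusions of \cite{CF17b} are covered in the same way.
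\end{example}

\begin{example}[Fractal interfaces and bulk reactions]\rm
Suppose that $D_\pm\subset\R^d$, and that $X$ satisfies Assumption \ref{A:1} and a Gaussian upper bound. Let $\sigma$ be a finite measure with $\sigma(B(z,r))\le Cr^{\vartheta}$, where $d-2<\vartheta\le d$. Assume $|B(z,r)\cap D_\pm|\ge cr^d$ for small $r$ and $z$ in its support. Let $\ell_N$ be the $\sigma(dz)$-integral of the product of the uniform densities on $B(z,\delta_N)\cap D_\pm$, where $\delta_N\to0$. For $t\le1$ we get $P_t\kappa_N\le Ct^{(\vartheta-d)/2}$ and $\E_{x,y}\ell_N(X_t,X_t')\le C(t+\delta_N^2)^{\vartheta/2-d}$. If $\vartheta<2d-2$, the assumptions hold as soon as $N\delta_N^{2d-2-\vartheta}\to\infty$. The case $D_+=D_-$, $\vartheta=d$ is the bulk reaction.
\end{example}

\section{Fluctuation process and currents}

For a bounded Borel function $f$, the \emph{fluctuation process} is
\[
\mathcal Y^N_t(f)=N^{-1/2}\big(\<f,\eta_t\>-\E\<f,\eta_t\>\big).
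\]
The \emph{currents} are $Q_T=(Q_T^+,Q_T^-,Q_T^0)$. Here $Q_T^\pm$ is the number of $\pm$ charges harvested during $[0,T]$, and $Q_T^0$ is the number of annihilations.

Their limits are described by four equations. For $s=(s_+,s_-,s_0)$, let $s_\pm$ also denote the function equal to $s_\pm$ on $\bar E_\pm$. Put $a=e^{s_\pm}$ and $b=e^{s_0}$. The equations are
\begin{gather}
u=G\big(g-\ell[u\otimes u]\big),\label{e:u}\\
U_tf=P_tf-\int_0^tP_{t-r}\,\ell\big[(1\otimes u)(U_rf\oplus U_rf)\big]\,dr,\label{e:U}\\
v^s=s_\pm+G\ell\big[(1\otimes u)(s_0-v^s\oplus v^s)\big],\label{e:v}\\
\phi=G\big(g-\ell[\phi\otimes\phi\psi]\big),\qquad
\psi=a+G\ell\big[(1\otimes\phi)(b-\psi\otimes\psi)\big].\label{e:tilt}
\end{gather}
In Example \ref{Ex:CF}, \eqref{e:u} is the integral form of
\[
\tfrac12\Delta u_\pm+g=0\ \text{ in }D_\pm,\qquad u_\pm=0\ \text{ on }\Lambda_\pm,\qquad
\tfrac12\partial_{\vec n_\pm}u_\pm=\lambda u_+u_-\1_I\ \text{ on }\partial D_\pm\setminus\Lambda_\pm,
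\]
where $\vec n_\pm$ is the inward normal. Equations \eqref{e:U} and \eqref{e:v} are backward linearizations of \eqref{e:u}. System \eqref{e:tilt} is the time-independent form of the Doi--Peliti saddle point equations \cite{Doi,Pe}, with density $\phi\psi$ and momentum $\log\psi$.

\begin{prop}\label{P:eq}
Let $\ell=\ell_N$ or $\ell=\ell_\infty$.
\begin{enumerate}
\item[(i)] Equation \eqref{e:u} has a unique nonnegative continuous solution.
\item[(ii)] Equations \eqref{e:U} and \eqref{e:v} have unique bounded solutions, and $\|U_tf\|\le Ce^{-ct}\|f\|$.
\item[(iii)] There are $s_*,r_*>0$, independent of $N$, such that for complex $|s|<s_*$ system \eqref{e:tilt} has exactly one continuous solution within distance $r_*$ of $(u,1)$. This solution is analytic in $s$ and lies within $C|s|$ of $(u,1)$.
\end{enumerate}
The solutions for $\ell_N$ converge uniformly on $\bar E$ to those for $\ell_\infty$ (in the case of $U_tf$, for each $t>0$).
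\end{prop}

Define the mean currents $J=(J_+,J_-,J_0)$ by $J_0=\frac12\<\ell,u\otimes u\>$ and $J_\pm=\<g,\1_{E_\pm}\>-J_0$. Define also
\begin{align}
\mathcal C(f,f')&=\<ff',u\>-\int_0^\infty\big\<\ell,(uU_tf)\otimes(uU_tf')\big\>\,dt,\label{e:C}\\
s\cdot\Sigma s&=J_+s_+^2+J_-s_-^2+J_0s_0^2-\big\<\ell,(uv^s)\otimes(uv^s)\big\>,\label{e:Sigma}\\
\mu(s)&=\<g,\psi-1\>-\tfrac12\big\<\ell,(\phi\otimes\phi)(b-\psi\otimes\psi)\big\>.\label{e:mu}
\end{align}

\section{Main results and key ideas}

\subsection{Main results}

In this subsection all deterministic objects are those of $\ell=\ell_\infty$.

\begin{thm}[Steady state]\label{T:field}\
\begin{enumerate}
\item[(i)] For large $N$, the system started empty at time $0$ can be coupled with $(\eta_t)$ so that the two agree from time $t$ on with probability at least $1-CNe^{-ct}$.
\item[(ii)] For bounded Borel $f$, we have $N^{-1}\<f,\eta_0\>\to\<f,u\>$ in $L^1$.
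\item[(iii)] The finite-dimensional distributions and the covariances of $(\mathcal Y^N_t(f))_{t,f}$ converge to those of the centered stationary Gaussian process with
\[
\E[\mathcal Y_{r+t}(f)\mathcal Y_r(f')]=\mathcal C(U_tf,f'),\qquad t\ge0 .
\]
\end{enumerate}
\end{thm}

The first term of \eqref{e:C} is Poisson noise. The second is a long-range correlation, created at the interface and carried away by $U_t$.

Below, $N,T\to\infty$ means that both tend to infinity, with no relation between them.

\begin{thm}[Shot noise]\label{T:noise}
As $N,T\to\infty$, we have $\E Q_T/(NT)\to J$ and $\operatorname{Cov}(Q_T)/(NT)\to\Sigma$. Moreover $(Q_T-\E Q_T)/\sqrt{NT}$ converges in law to the centered normal distribution with covariance $\Sigma$.
\end{thm}

The proof shows that $J_+>0$ and that $h=\chi v^{(1,0,0)}$ takes values in $[0,1]$. In Example \ref{Ex:CF} the Fano factor of the harvested current is therefore
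\[
\lim_{N,T\to\infty}\frac{\Var Q_T^+}{\E Q_T^+}=1+\frac2{J_+}\int_I\lambda\,u_+u_-\,h_+h_-\,d\sigma\ \ge1 .
\]

\begin{thm}[Additivity principle]\label{T:add}
There is $s_*>0$ such that, for real $|s|<s_*$,
\[
\lim_{N,T\to\infty}\frac1{NT}\log\E\,e^{s\cdot Q_T}=\mu(s).
\]
The function $\mu$ is analytic, $\nabla\mu(0)=J$ and $\nabla^2\mu(0)=\Sigma$. For $q\ge J_+$ close enough to $J_+$,
\[
\lim_{N,T\to\infty}\frac1{NT}\log\P(Q_T^+\ge NTq)=-\sup_{|r|<s_*}\big(rq-\mu(r,0,0)\big).
\]
The same formula holds for $\P(Q_T^+\le NTq)$ when $q\le J_+$ is close enough to $J_+$.
\end{thm}

\begin{thm}[Dynamical phase transition]\label{T:dpt}
In Example \ref{Ex:CF}, take $D_+=(0,1)$, $D_-=(-1,0)$, $\Lambda_\pm=\{\pm1\}$, $g=\1_{\{|x|<1/2\}}$ and $\lambda\ge100$. Then $\mu(0,0,\cdot)$ extends analytically to $\R$. However, every limit point of the convex functions $s_0\mapsto(NT)^{-1}\log\E e^{s_0Q_T^0}$ as $N,T\to\infty$ fails to be analytic at some $s_0<0$.
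\end{thm}

\subsection{Idea of proof}

As in \cite{CF16}, we split the drift into a linear part and a quadratic remainder. The remainder is controlled by different means.

\begin{enumerate}
\item[]\emph{Step 1.} The linearized equation generates, up to signs, a Markov process that changes type at the interface. This process is harvested in exponential time, however strong the annihilation is (Lemma \ref{L:switch}).
\item[]\emph{Step 2.} Harvested paths and annihilated pairs of paths form a Gibbs gas with a nonnegative pair potential. Tilting by $e^{s\cdot Q_T}$ only changes its activities. The Georgii--Nguyen--Zessin equation \cite{NZ} shows that a random density nearly solves the time-dependent version of \eqref{e:tilt} (Lemma \ref{L:approx}).
\item[]\emph{Step 3.} For small $s$, every such approximate solution is close to the stationary one (Proposition \ref{P:stab}). This gives Theorem \ref{T:add}.
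\item[]\emph{Step 4.} One added particle changes the system by at most one particle, for an exponentially short time (Lemma \ref{L:extra}).
\item[]\emph{Step 5.} A Poincar\'e inequality turns Steps 3 and 4 into the Boltzmann--Gibbs principle (Theorem \ref{T:BG}).
\end{enumerate}

A Gibbs description of histories was used for coagulation in \cite{AKLP}. Deriving mean-field equations from conditional intensities is in the spirit of \cite{Cha}. The single discrepancy of Step 4 is a standard device for $A+B\to\emptyset$; see \cite{BrL,CRS}.

\section{Proofs}

\textbf{Convention.} We write $\ell,\kappa,\eps$ for $\ell_N,\kappa_N,\eps_N$ and take $N$ large. Unless stated otherwise, $u,U_t,v^s,J,\mu$ are built from $\ell_N$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $N\to\infty$, uniformly in all time parameters and in $s$.

\subsection{Preliminaries}

A path $\omega$ is \emph{present} from its birth to its end. Its duration is $|\omega|$, and functions evaluated at an absent path are zero. Put
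\[
\K(\omega)=\int\kappa(\omega_t)\,dt,\qquad S(\omega)=1+|\omega|+\K(\omega),\qquad k(t)=C|t|^{-\beta}e^{-c|t|}.
\]
The assumptions give $\<\kappa,1\>\le C$, $\P_x(\zeta>t)\le Ce^{-ct}$ and $\|P_t\kappa\|\le k(t)$. By Kac's moment formula, every moment of $S$ under $\P_x$ is bounded in $x$ and $N$.

By symmetry, the restriction of $\nu$ to the paths present at time $t$ can be described as follows. Choose $\omega_t=x$ according to $m$. Run a copy of $X$ forwards from $x$. Run an independent copy $X'$ backwards from $x$ and stop it at age $r$ with weight $g(X'_r)\,dr$. Hence there is $c_1\in(0,1]$ such that, for all $f\ge0$ and $p\geq 0$,
\begin{equation}\label{e:palm}
\int f(\omega_t)\big(S(\omega)^p+e^{c_1|\omega|}\big)\nu(d\omega)\le C_p\<f,1\>.
\end{equation}
Write $\omega\sim n$ if $\omega$ is present at some time in $[n,n+1]$. Such a path is present at time $n$ or is born in $[n,n+1]$, so $\int_{\omega\sim n}S^p\,d\nu\le C_p$.

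For a path $Y$, set
\[
w(Y,\omega)=\frac1N\int\ell(Y_t,\omega_t)\,dt,\qquad \Delta(Y)=N\int w(Y,\omega)^2S(\omega)^2\,\nu(d\omega).
\]
Let $Y$ be a copy of $X$ started at any time and place. By \eqref{e:palm}, $N\E\int wS^4\,d\nu\le C\E\K(Y)\le C$. Write $w^3$ as an ordered triple integral and use the Markov property twice. This gives $N\E\int w^3\,d\nu\le6\eps^2N\E\int w\,d\nu\le C\eps^2$. By Cauchy--Schwarz,
\begin{equation}\label{e:Delta}
\E\,\Delta(Y)\le C\eps .
\end{equation}

\subsection{The switching process and the deterministic equations}

Fix $K<\infty$ and a measurable $\alpha:\R\times E\to[0,K]$. Let $\Xi$ be the process that moves like $X$ and also jumps from $x$ to $dy$ at rate $\ell(x,y)\alpha_t(y)m(dy)$. Let $q_{t,t'}$ denote its transition density and the corresponding operator, with adjoint $q^*_{t,t'}$. Put
\[
B_tv=\ell[(1\otimes\alpha_t)(v\oplus v)],\qquad B_t^*v=v\,\ell\alpha_t+\alpha_t\,\ell v .
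\]
The jump part of the generator of $\Xi$ is $-\chi B_t\chi$. For a function $e$ on $\R\times E$ with $|e|\le K$, put
\begin{equation}\label{e:Er}
\Er(t)=\int_\R\min\big\{k(r),\ C|r|^{-\gamma}e^{-c|r|}\<\kappa,|e_{t+r}|\>\big\}\,dr .
\end{equation}

\begin{lem}\label{L:switch}
With constants that depend on $\alpha$ only through $K$,
\begin{equation}\label{e:q}
q_{t,t+r}(x,y)\le Cr^{-\gamma}e^{-cr},\qquad \|q_{t,t+r}(1+\kappa)\|+\|q_{t,t+r}^*(1+\kappa)\|\le k(r).
\end{equation}
For bounded $F$, each of the equations
\[
v_t=\int_0^\infty P_r(F-Bv)_{t+r}\,dr,\qquad v_t=\int_0^\infty P_r(F-B^*v)_{t-r}\,dr
\]
has a unique bounded solution. If $|F_t|\le f(t)\kappa+\ell|e_t|$, then $\|v_t\|\le k*f(t)+\Er(t)$.
\end{lem}

\begin{proof}
Let $r\le1$. Dropping the loss term in Duhamel's series bounds $q_{t,t+r}$ by the symmetric kernel
\[
\sum_{j\ge0}K^j\int_{r_0+\dots+r_j=r}P_{r_0}\ell P_{r_1}\cdots\ell P_{r_j}.
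\]
Both $\|P_r\ell\|_{L^\infty\to L^\infty}$ and $\|\ell P_r\|_{L^1\to L^1}$ are at most $Cr^{-\beta}$. Applied to $1+\kappa$, the $j$th term is therefore at most
\[
C^{j+1}\int\prod_ir_i^{-\beta}\le C^{j+1}r^{-\beta}/\Gamma\big((j+1)(1-\beta)\big),
\]
which is summable. For the pointwise bound, use $p_{r_i}\le C(r/(j+1))^{-\gamma}$ for the longest $r_i$. Use the $L^\infty$ bounds to its left and the $L^1$ bounds to its right. This proves \eqref{e:q} for $r\le1$.

Fix $t_0\ge1$ with $\inf_x\P_x(\zeta\le t_0)\ge\frac12$. By Jensen's inequality, $\Xi$ is harvested within time $t_0$ and without a jump with probability at least $\frac12\exp(-2K\|G\kappa\|)$. So its lifetime has a uniform exponential tail. The Chapman--Kolmogorov equation and $\<1+\kappa,1\>\le C$ now give \eqref{e:q} for $r\ge1$.

By Duhamel's formula the solutions are $\chi\int_0^\infty q_{t,t+r}(\chi F_{t+r})\,dr$ and $\chi\int_0^\infty q^*_{t-r,t}(\chi F_{t-r})\,dr$. The boundary terms at infinity vanish by \eqref{e:q}, which gives uniqueness. The last claim follows from \eqref{e:q}, since $\ell|e_t|\le K\kappa$ and $\<\ell|e_t|,1\>=\<\kappa,|e_t|\>$.
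\end{proof}

For time-independent $\alpha$, it follows that $I+GB$ and $I+GB^*$ are invertible on bounded functions, with inverses of norm at most $C$. Indeed, $v+GBv=f$ means that $v-f=G(-Bf-B(v-f))$, and $|Bf|\le C\|f\|\kappa$.

\begin{proof}[Proof of Proposition \ref{P:eq}]
First let $\ell=\ell_N$. For bounded $f\ge0$, put
\[
\Phi f(x)=\E_x\int_0^\zeta g(X_r)\exp\Big(-\int_0^r\ell f(X_{r'})\,dr'\Big)dr .
\]
On $E_\pm$ this is a decreasing function of $f|_{E_\mp}$. Thus $\Phi^2$ is increasing on functions on $E_+$. Iterating it from $0$ gives a fixed point, and hence a solution $u$ of \eqref{e:u}. Every nonnegative solution is at most $Gg$. Two solutions satisfy $(I+GB^*)(u-u')=0$ with $\alpha=(u+u')/2$, so they coincide.

Now take $\alpha=u$. Then $U_t=\chi q_{0,t}\chi$, and \eqref{e:v} is solved by inverting $I+GB$. The function $h=\chi v^{(1,0,0)}$ is the probability that $\Xi$ is harvested in $E_+$. Also, by Jensen's inequality,
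\[
J_+=\int_{E_+}g(x)\,\E_xe^{-\int\ell u(X_r)dr}\,m(dx)\ge c .
\]

In the variables $\tilde\phi=\phi-u$ and $\tilde\psi=\psi-1$, the linear part of \eqref{e:tilt} at $s=0$ is
\[
(\tilde\phi,\tilde\psi)\mapsto\big((I+GB^*)\tilde\phi+G\ell[u\otimes u\tilde\psi],\ (I+GB)\tilde\psi\big).
\]
This map is triangular and has a uniformly bounded inverse. On a ball of radius $r\le1$, the remaining terms have norm at most $C(|s|+r^2)$ and Lipschitz constant at most $C(|s|+r)$, because $\|G\kappa\|\le C$. The contraction principle gives (iii). We take $2r_*$ to be the radius of contraction, and $s_*$ so small that the solution lies within $r_*/2$ of $(u,1)$.

For small real $s$ we have $\phi\ge0$. Indeed, $\phi$ solves a linear equation with source $g$ and potential $\ell(\phi\psi)\ge-C|s|\kappa$, and the Neumann series in the negative part of this potential converges.

We now let $N\to\infty$. The part $t<\delta$ of $G=\int P_t\,dt$ maps $1+\kappa_N$ to $O(\delta^{1-\beta})$, and $p_t$ is continuous and decays exponentially. So the functions $GF$ with $|F|\le C(1+\kappa_N)$ are equicontinuous. For the same reason, $G\ell_N[\theta]\to G\ell_\infty[\theta]$ uniformly, and uniformly for $\theta$ in compact subsets of $C(\bar E^2)$. Hence the solutions of \eqref{e:u}, \eqref{e:v} and \eqref{e:tilt} are precompact, and their limit points solve the equations for $\ell_\infty$.

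Conversely, a solution for $\ell_\infty$ of the kind described in the proposition solves the equation for $\ell_N$ up to a uniform error $o(1)$. By the uniform inverse and contraction bounds, it is the limit of the solutions for $\ell_N$. This proves uniqueness and convergence. Analyticity passes to the limit by Vitali's theorem. Finally, \eqref{e:U} is a Volterra equation whose kernel is bounded by $k$. Picard iteration and Gronwall's inequality give existence, uniqueness and convergence for it.
\end{proof}

In particular $J,\mathcal C,\Sigma$ and $\mu$ converge to their values for $\ell_\infty$.

\begin{lem}\label{L:mu}
We have $\nabla\mu(0)=J$, $\nabla^2\mu(0)=\Sigma$, and
\begin{equation}\label{e:grad}
\partial_{s_\pm}\mu=e^{s_\pm}\<g-\phi\,\ell(\phi\psi),\1_{E_\pm}\>,\qquad\partial_{s_0}\mu=\tfrac b2\<\ell,\phi\otimes\phi\>.
\end{equation}
\end{lem}

\begin{proof}
Put $\Theta=b-\psi\otimes\psi$ and $F=\ell[(1\otimes\phi)\Theta]$, so that $\psi-a=GF$. Let a dot denote a derivative in $s$. Since $Gg=\phi+G(\phi\,\ell(\phi\psi))$ and $G$ is symmetric,
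\[
\<g,\dot\psi-\dot a\>=\<\phi,\dot F\>+\<\phi\,\ell(\phi\psi),\dot\psi-\dot a\>.
\]
Insert this in the derivative of \eqref{e:mu}. The terms in $\dot\phi$ and $\dot\psi$ cancel, leaving \eqref{e:grad}.

Similarly, $Gg=u+G(u\,\ell u)$ gives $\<g,\psi-a\>=\<u,F\>+\<u\,\ell u,\psi-a\>$. After symmetrization this yields
\[
\mu(s)=\sum_{i\in\{+,-,0\}}J_i(e^{s_i}-1)-\tfrac12\big\<\ell,(u(\psi-1))^{\otimes2}\big\>-\tfrac12\big\<\ell,(\phi-u)^{\otimes2}\Theta\big\>.
\]
The last term is $O(|s|^3)$ and $\psi-1=v^s+O(|s|^2)$. This gives the Hessian.
\end{proof}

\subsection{The history as a Gibbs gas}

A \emph{monomer} is a path followed from birth to harvest. A \emph{dimer} is a pair of paths of opposite types, both stopped at the same time. We call either one a \emph{molecule} $\pi$, and we call its paths its members. The \emph{history} $\H$ of the system consists of the harvested paths and the annihilated pairs.

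Let $\pi_t$ be the counting measure of the members of $\pi$ present at time $t$, so that $\eta_t=\sum_{\pi\in\H}\pi_t$. Let $S(\pi)$ be the sum of $S$ over the members. Write $\pi\sim n$ if this holds for some member. Put $w(\pi,\pi')=N^{-1}\int\<\ell,\pi_t\otimes\pi'_t\>dt$. Let $w(\pi)$ be the value of $w$ between the two members of a dimer, and zero for a monomer.

Let $z_0$ be the measure equal to $\nu$ on monomers. On dimers, let it be the image of $\ell(\omega_t,\omega'_t)\,dt\,\nu(d\omega)\nu(d\omega')$ under stopping at time $t$, where $\omega$ is positive and $\omega'$ is negative. Suppose $F\ge0$ is a path functional that increases when the path is extended. Integrate over the partner with \eqref{e:palm}, and then over the stopping time. This produces a factor $C\K(\omega)$, so
\begin{equation}\label{e:mol}
\int\sum_{\omega\in\pi}F(\omega)\,S(\pi)^p\,z_0(d\pi)\le C_p\int FS^{p+1}\,d\nu .
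\end{equation}
In particular $\int\<f,\pi_t\>\,dz_0\le C\<f,1\>$ for $f\ge0$, and $\int_{\pi\sim n}S^p\,dz_0\le C_p$.

Fix $T\ge1$ and a real $s$ with $|s|\le1$. Let $\P^s$ be the probability measure proportional to $e^{s\cdot Q_T}\P$. Write $Q_T=\sum_{\pi\in\H}Q(\pi)$, where $Q(\pi)$ is the appropriate unit vector if $\pi$ ends in $[0,T]$ and is zero otherwise. Put $z=e^{s\cdot Q(\pi)}z_0$.

For a potential $V_t(x)$, write $V(\pi)=\int\<V_t,\pi_t\>\,dt$. From now on $V_t=\ell\eta_t/N$. Define the random measure
\[
\rho(d\pi)=e^{-V(\pi)-w(\pi)}\,z(d\pi)\le z(d\pi).
\]

\begin{lem}\label{L:GNZ}
For measurable $F\ge0$,
\begin{equation}\label{e:GNZ}
\E^s\sum_{\pi\in\H}F(\pi,\H\setminus\pi)=N\,\E^s\int F(\pi,\H)\,\rho(d\pi).
\end{equation}
For deterministic $f\in L^1(z_0)$,
\begin{equation}\label{e:var}
\E^s\Big|\frac1N\sum_{\pi\in\H}f(\pi)-\int f\,d\rho\Big|^2\le\frac CN\int f^2S\,dz_0 .
\end{equation}
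\end{lem}

\begin{proof}
First allow births only in a bounded interval. Given the free paths, the probability that prescribed pairs annihilate at times $dt_1,\dots,dt_j$, and that no other pair does, is
\[
e^{-\mathcal U}\prod_{i=1}^j\frac{\ell(\omega^i_{t_i},\omega'^i_{t_i})}N\,dt_i,\qquad \mathcal U=\frac1{2N}\int\<\ell,\eta_t\otimes\eta_t\>\,dt .
\]
The quantity $\mathcal U$ depends only on the stopped paths. From $n_+$ and $n_-$ particles one can form $j$ pairs in $n_+!\,n_-!/(j!(n_+-j)!(n_--j)!)$ ways. Summing over these choices, we see that $\H$ has density proportional to $e^{-\mathcal U}$ with respect to a Poisson process of intensity $Nz_0$. Adding $\pi$ increases $\mathcal U$ by $V(\pi)+w(\pi)$. So Mecke's equation gives \eqref{e:GNZ} for $s=0$.

As the interval of births increases to $\R$, the molecules that meet a given bounded time window eventually stop changing. Dominated convergence and a monotone class argument give \eqref{e:GNZ} for the stationary system. Multiplying $F$ by $e^{s\cdot Q_T}$ gives it for general $s$.

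Expand the square in \eqref{e:var} and apply \eqref{e:GNZ} once or twice to each term. The left side equals
\[
\frac1N\E^s\int f^2\,d\rho+\E^s\iint f(\pi)f(\pi')\big(1-e^{-w(\pi,\pi')}\big)\rho(d\pi)\rho(d\pi').
\]
Now use $2|f(\pi)f(\pi')|\le f(\pi)^2+f(\pi')^2$ and $N\int w(\pi,\pi')z(d\pi')\le CS(\pi)$.
\end{proof}

Define a random density $\hat u$ by $\<f,\hat u_t\>=\int\<f,\pi_t\>\rho(d\pi)$. By \eqref{e:mol}, we may choose it jointly measurable and bounded by a deterministic constant. Put $\hat V_t=\ell\hat u_t$ and $\hat\rho=e^{-\hat V(\pi)}z$.

Let $(a_t,b_t)$ equal $(a,b)$ for $t\in[0,T]$ and $(1,1)$ otherwise. Splitting a member at time $t$ into its past and its future shows that the corresponding density of $\hat\rho$ is $\phi_t\psi_t$, where
\begin{align}
\phi_t(x)&=\E_x\int_0^\zeta g(X_r)\,e^{-\int_0^r\hat V_{t-r'}(X_{r'})dr'}dr,\notag\\
\psi_t(x)&=\E_x\Big[a_{t+\zeta}\,e^{-\int_0^\zeta\hat V_{t+r}(X_r)dr}+\int_0^\zeta e^{-\int_0^r\hat V_{t+r'}(X_{r'})dr'}\,b_{t+r}\,\ell\phi_{t+r}(X_r)\,dr\Big].\label{e:FK}
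\end{align}
Here $a_{t+\zeta}$ is evaluated on the component of $x$. There is a constant $K$ such that $0\le\hat u,\phi,\phi\psi\le K$ and $1/K\le\psi\le K$. The lower bound follows from Jensen's inequality. Put $e=\hat u-\phi\psi$ and define $\Er$ by \eqref{e:Er}.

\begin{lem}\label{L:approx}
For every deterministic path $Y$ and deterministic $\theta$ with $|\theta|\le1$,
\begin{equation}\label{e:tag}
\E^s\Big|\int\big\<(\ell\theta_t)(Y_t,\cdot),\ \eta_t/N-\hat u_t\big\>\,dt\Big|^2\le C\Delta(Y).
\end{equation}
Moreover,
\begin{equation}\label{e:small}
\E^s\int_{\pi\sim n}S\,d|\rho-\hat\rho|=o(1),\qquad\E^s\int_n^{n+1}\<\kappa,|e_t|\>\,dt=o(1),\qquad\E^s\Er(t)=o(1).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{e:var} to $f(\pi)=\int\<(\ell\theta_t)(Y_t,\cdot),\pi_t\>\,dt$. Since $|f(\pi)|\le N\sum_{\omega\in\pi}w(Y,\omega)$, \eqref{e:mol} gives \eqref{e:tag}. In particular,
\[
\E^s|V(\pi)-\hat V(\pi)|\le C\sum_{\omega\in\pi}\Delta(\omega)^{1/2}.
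\]

Molecules with $S>L$ contribute at most $C/L$ to the first quantity in \eqref{e:small}. If $\pi\sim n$ and $S(\pi)\le L$, all members of $\pi$ are born in $[n-L,n+1+L]$. Call this set of molecules $A$. By \eqref{e:mol} and \eqref{e:Delta}, $\int_A\E^s|V-\hat V|\,dz_0\le CL\sqrt\eps$. By the definition of $z_0$,
\[
\int_Aw(\pi)\,dz_0\le\frac N2\iint_{t_\omega\in[n-L,n+1+L]}w(\omega,\omega')^2\,\nu(d\omega)\nu(d\omega')\le CL\eps .
\]
So the first quantity is at most $C/L+CL^2\sqrt\eps$. Take $L=\eps^{-1/6}$.

The second quantity is bounded by the first, because $e_t$ is the density of $\rho-\hat\rho$ and $\int\<\kappa,\pi_t\>\,dt\le S(\pi)$. Splitting \eqref{e:Er} at $|r|=\delta$ gives $\E^s\Er(t)\le C\delta^{1-\beta}+\delta^{-\gamma}o(1)$, which proves the third.
\end{proof}

\subsection{Stability of the tilted equations}

Let $(\bar\phi,\bar\psi)$ be the solution of \eqref{e:tilt}. Put $\tilde\phi_t=\phi_t-\bar\phi$, $\tilde\psi_t=\psi_t-\bar\psi$, and $\mathsf d(t)=\exp(-c\operatorname{dist}(t,\R\setminus[0,T]))$.

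\begin{prop}\label{P:stab}
There are $s_*>0$ and a finite measure $\mathsf k$ on $\R$, both independent of $N$ and $T$, such that for $|s|<s_*$ and all $t$,
\[
\E^s\big(\|\tilde\phi_t\|+\|\tilde\psi_t\|\big)\le o(1)+|s|\,\mathsf k*\mathsf d(t).
\]
\end{prop}

\begin{proof}
We argue for each realization of $\hat u$ and take expectations at the end.

\emph{Step 1: $\psi$ is close to $1$.} Let $\Xi$ be the switching process with $\alpha=\hat u$, started at $(t,x)$. Let $t_1$ be the time of its first jump or of its harvest, whichever comes first. Substitute $\phi=(\hat u-e)/\psi$ in \eqref{e:FK}. Up to an error of at most $C\,\E\int_t^{t_1}\ell|e_r|(\Xi_r)\,dr$, the value $\psi_t(x)$ is the mean of a random variable. This variable equals $a_{t_1}$ in case of harvest, and $b_{t_1}/\psi_{t_1}(\Xi_{t_1})$ in case of a jump.

The function $y(r)=\max(r,1/r)-1$ is convex and locally Lipschitz on $(0,\infty)$. It satisfies $y(1/r)=y(r)\ge|r-1|$. By Jensen's inequality,
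\[
y(\psi_t(x))\le C|s|+C\,\E\int_t^{t_1}\ell|e_r|(\Xi_r)\,dr+\E\big[y(\psi_{t_1}(\Xi_{t_1}));\ \text{jump}\big].
\]
Iterate this over the jumps of $\Xi$. Their mean number is bounded by \eqref{e:q}. We obtain
\begin{equation}\label{e:apriori}
\|\psi_t-1\|\le C|s|+C\Er(t).
\end{equation}

\emph{Step 2: the forward equation.} We have $\phi_t=\int_0^\infty P_r(g-\phi\,\ell\hat u)_{t-r}\,dr$. With $\alpha=(\phi+\bar\phi)/2$,
\[
\phi\,\ell\hat u-\bar\phi\,\ell(\bar\phi\bar\psi)=B^*\tilde\phi+\ell\big[(\phi\otimes\phi-\bar\phi\otimes\bar\phi)(1\otimes(\bar\psi-1))\big]+\phi\,\ell(\phi\tilde\psi)+\phi\,\ell e .
\]
Lemma \ref{L:switch} gives
\begin{equation}\label{e:fw}
\|\tilde\phi_t\|\le Ck*\big(|s|\,\|\tilde\phi\|+\|\tilde\psi\|\big)(t)+C\Er(t).
\end{equation}

\emph{Step 3: the backward equation.} With $A_t(x)=\E_xa_{t+\zeta}$, we have
\[
\psi_t=A_t+\int_0^\infty P_r\Big(\ell\big[(1\otimes\phi)(b_\cdot-\psi\otimes\psi)\big]-\psi\,\ell e\Big)_{t+r}dr .
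\]
Subtract the second equation in \eqref{e:tilt} and take $\alpha=\bar\phi$. The difference of the integrands is $-B\tilde\psi-\psi\,\ell e$ plus
\[
\ell\big[(1\otimes\tilde\phi)(b_t-\psi\otimes\psi)\big]+\ell\Big[(1\otimes\bar\phi)\big(b_t-b-\tilde\psi\otimes(\psi-1)-(\bar\psi-1)\otimes\tilde\psi\big)\Big].
\]
We have $\|A_t-a\|+|b_t-b|\le C|s|\mathsf d(t)$. The functions $\tilde\phi$ and $\tilde\psi$ are bounded. By \eqref{e:apriori}, the last display is at most $C\kappa\{|s|(\|\tilde\phi_t\|+\|\tilde\psi_t\|+\mathsf d(t))+\Er(t)\}$ in absolute value. Apply Lemma \ref{L:switch} to $\tilde\psi-(A-a)$. With $\mathsf e=\Er+|s|\mathsf d$, we get
\begin{equation}\label{e:bw}
\|\tilde\psi_t\|\le C|s|\,k*\big(\|\tilde\phi\|+\|\tilde\psi\|\big)(t)+Ck*\mathsf e(t)+C\mathsf e(t).
\end{equation}

\emph{Step 4.} Insert \eqref{e:bw} in \eqref{e:fw}. The bounded function $D=\|\tilde\phi\|+\|\tilde\psi\|$ satisfies
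\[
D\le Cs_*(k+k*k)*D+C(\mathsf e+k*\mathsf e+k*k*\mathsf e).
\]
For small $s_*$ the first kernel has mass at most $1/2$. Iteration gives $D\le\mathsf k*\mathsf e$ for a deterministic finite measure $\mathsf k$. Take expectations and use \eqref{e:small}.
\end{proof}

We record two consequences for $s=0$, where $(\bar\phi,\bar\psi)=(u,1)$. First,
\begin{equation}\label{e:hatu}
\E\int_n^{n+1}\<\kappa,|\hat u_t-u|\>\,dt=o(1).
\end{equation}
Second, let $\bar\rho=e^{-\bar V(\pi)}z_0$ with $\bar V=\ell u$. Under $\bar\rho$ the members are distributed as free paths killed at rate $\ell u$. They have density $u$, and dimers end at rate $\ell\,u\otimes u$. On the set $A$ used in the proof of Lemma \ref{L:approx},
\[
\int_A|\hat V-\bar V|\,dz_0\le C\int_{n-L}^{n+1+L}\<\kappa,|\hat u_t-u|\>\,dt .
\]
So \eqref{e:small} and \eqref{e:hatu} give $\E\int_{\pi\sim n}d|\rho-\bar\rho|=o(1)$. Combine this with \eqref{e:var} and Cauchy--Schwarz. For every $f$ supported on $\{\pi\sim n\}$, we get
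\begin{equation}\label{e:LLN}
\E\Big|\frac1N\sum_{\pi\in\H}f(\pi)-\int f\,d\bar\rho\Big|\le o(1)\Big(\int f^2S\,dz_0\Big)^{1/2}.
\end{equation}

\subsection{The effect of one particle}

From now on we work under $\P$. Add to the system a particle $\omega$, born at a given time and place, with fresh exponential variables. At each time, the systems with and without $\omega$ differ by at most one \emph{extra particle}, which is alive in only one of them.

Indeed, the extra particle is initially $\omega$. If it rings with a particle that is alive in both systems, the two are annihilated in one system, and the partner becomes the extra particle in the other. We call this a \emph{switch}. If the extra particle is harvested, the systems agree from then on.

Let $\xi_t$ be the position of the extra particle, $\tau$ the duration of $\xi$, and $\mathsf n$ the number of switches. The notations $\eta$ and $V$ refer to the system without $\omega$.

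\begin{lem}\label{L:extra}
Uniformly in the birth time and place,
\[
\P(\tau>t)\le Ce^{-ct},\qquad\P(\mathsf n\ge j)\le Ce^{-cj},\qquad\Big\|\int(\kappa+V_t)(\xi_t)\,dt\Big\|_4\le C,
\]
and $\E\,w(\omega,\xi)\le C\eps$. The same holds if the source is switched off before some time.
\end{lem}

\begin{proof}
Let $t_\omega=0$. Switching off the source only improves the estimates below.

\emph{Step 1: chains.} A \emph{chain} of length $j$ in $[0,t]$ is a sequence of distinct free particles $\omega^0=\omega,\omega^1,\dots,\omega^j$ such that $\omega^{i-1}$ and $\omega^i$ ring at time $t_i$, with $0<t_1<\dots<t_j\le t$. Its \emph{track} follows $\omega^i$ from time $t_i$ to the next ring in the chain. The path $\xi$ on $[0,t]$ is the track of a chain.

Split each $|\omega^i|$ into the age at time $t_i$, the time spent on the track up to the next ring, and the remaining life. By Mecke's equation, \eqref{e:palm} and the Markov property,
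\[
\E\sum_{\text{length }j}e^{c_1\sum_i|\omega^i|}\le C^{j+1}e^{c_1t}\int_{0<t_1<\dots<t_j\le t}t_1^{-\beta}\prod_{i\ge2}(t_i-t_{i-1})^{-\beta}\le Ce^{(c_1+\vartheta)t}(C\vartheta^{\beta-1})^j
\]
for every $\vartheta>0$. Choosing $\vartheta$ large gives
\begin{equation}\label{e:chain}
\E\sum_{\text{length }j}e^{c_1\sum_i|\omega^i|}\le Ce^{C_1t-2j}.
\end{equation}

\emph{Step 2: the environment along a track.} Put $\Pi(x,y)=N^{-1}\E_{x,y}\int\ell(X_r,X'_r)\,dr$. Then $\Pi\le\eps$ and $N\<\Pi(x,\cdot),1\>\le\|G\kappa\|$. Let $t_0\ge1$ be as in the proof of Lemma \ref{L:switch}, and let $t$ be a multiple of $t_0$. For a track $Y$, put
\[
Z(\omega')=\sum_{1\le n\le t/t_0}\Pi(Y_{nt_0},\omega'_{nt_0})\le\eps(1+|\omega'|).
\]
Since $\eps\le c_1$, \eqref{e:palm} gives $N\int(e^Z-1)\,d\nu\le Ct$ for every $Y$.

In Mecke's equation, the particles outside a chain form an independent Poisson process. Their contribution to $\exp\sum_{\omega'}Z(\omega')$ therefore has mean at most $e^{Ct}$. The particles of the chain contribute at most $\exp(j+1+c_1\sum_i|\omega^i|)$. Let $\Pi_n$ be the sum of $\Pi(\xi_{nt_0},\omega'_{nt_0})$ over all free particles $\omega'$. Summing \eqref{e:chain} over $j$, we get
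\[
\E\Big[\exp\sum_{n\le t/t_0}\Pi_n;\ \tau>t\Big]\le Ce^{C_2t}.
\]
Consequently, on $\{\tau>t\}$ and outside an event of probability $Ce^{-t}$, at least half of the $\Pi_n$ are bounded by a constant $C_3$.

\emph{Step 3: escape.} Condition on everything up to time $nt_0$, which determines $\Pi_n$. The expected total future ringing rate of the current extra particle is at most $\Pi_n+C$, where $C$ accounts for later births. By Jensen's inequality, this particle is harvested within time $t_0$ without ringing with probability at least $\frac12e^{-2(\Pi_n+C)}$. The probability of surviving $j$ times at which $\Pi_n\le C_3$ is thus at most $(1-c)^j$. With Step 2, this proves the bound on $\tau$.

\emph{Step 4.} By \eqref{e:chain}, $\P(\mathsf n\ge j)\le\P(\tau>j/C_1)+Ce^{-j}$, which is the second bound.

Condition on the past at the start of one of the $\mathsf n+1$ segments of $\xi$. The integral of $\kappa(\xi_t)$ over that segment has bounded moments. The same holds for $V_t(\xi_t)$, because it is the rate of the next switch, so its integral is dominated by a standard exponential variable. Minkowski's inequality bounds the $L^4$ norm by $C\sum_j\P(\mathsf n\ge j)^{1/4}\le C$.

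Finally, $\ell(\omega_t,\xi_t)=0$ on the first segment. On each later segment, $\omega$ and the extra particle move independently, so that segment contributes at most $\eps$ to the conditional mean of $w(\omega,\xi)$.
\end{proof}

\subsection{The Boltzmann--Gibbs principle}

We use the Poincar\'e inequality of Last, Nestmann and Schulte \cite[Section 5]{LNS}. Consider a Poisson process of diffuse $\sigma$-finite intensity $N\nu$ whose pairs carry i.i.d.\ marks. Every square integrable function $F$ of this marked process satisfies
\begin{equation}\label{e:Poinc}
\Var F\le N\int\E(D_\omega F)^2\,\nu(d\omega),
\end{equation}
where $D_\omega F$ is the change in $F$ when $\omega$ is added with fresh marks.

\begin{thm}[Uniform Boltzmann--Gibbs principle]\label{T:BG}
Let $\theta_t(x,y)$ be deterministic, measurable, and symmetric in $(x,y)$. Suppose that $\|\theta_t\|\le W_n$ for $t\in[n,n+1)$, where $\sum_{n\in\mathbb Z}W_n<\infty$. Put
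\[
R=\frac1{2N}\int\big\<\ell\theta_t,\ (\eta_t-Nu)\otimes(\eta_t-Nu)\big\>\,dt .
\]
Then $\Var R\le o(1)\,N\sum_nW_n^2$, where $o(1)$ does not depend on $\theta$.
\end{thm}

\begin{proof}
For fixed $N$ the variable $R$ is square integrable, since $\ell$ is bounded. Since $\ell(x,x)=0$, we have $D_\omega R=\sum_nW_nD_n$, where
\[
D_n=\int_n^{n+1}\pm\big\<(\ell\theta'_t)(\xi_t,\cdot),\ \eta_t/N-u\big\>\,dt .
\]
Here $\theta'=\theta/W_n$, and the sign is constant between switches. Put
\[
\mathsf a_j^2=\sup\int_{t_\omega\in[n-j,n-j+1)}\E D_n^2\,\nu(d\omega),\qquad j\ge0,
\]
where the supremum is over $n$ and $|\theta'|\le1$. By \eqref{e:Poinc} and the inequalities of Minkowski and Young,
\[
\Var R\le N\Big(\sum_j\mathsf a_j\Big)^2\sum_nW_n^2 .
\]
By Lemma \ref{L:extra}, $\|D_n\|_4\le C$, and $D_n=0$ if $\xi$ ends before time $n$. Hence $\mathsf a_j\le Ce^{-cj}$. It remains to show that $\mathsf a_j\to0$ for fixed $j$. In view of the $L^4$ bound, it suffices to prove that $D_n\to0$ in $\nu\otimes\P$-measure on $\{t_\omega\in[n-j,n+1]\}$, uniformly in $n$ and $\theta'$.

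For a path $Y$, let
\[
H(Y)=\sup_{n\le r<r'\le n+1}\Big|\int_r^{r'}\big\<(\ell\theta'_t)(Y_t,\cdot),\ \eta_t/N-u\big\>\,dt\Big| .
\]

\emph{Step 1: an independent path.} Given $\omega$, cut $[n,n+1]$ into at most $1+S(\omega)/\delta$ intervals, on each of which $\int\kappa(\omega_t)\,dt\le\delta$. The integral in $H$ over part of such an interval is bounded by $2K\delta$ plus the absolute value of the integral over the whole interval with $\theta'=1$. So \eqref{e:tag} gives, for $\delta\le1$,
\[
\E H(\omega)\le C\delta+\frac{CS(\omega)}\delta\Big(\Delta(\omega|_{[n,n+1]})^{1/2}+\E\int_n^{n+1}\ell|\hat u_t-u|(\omega_t)\,dt\Big).
\]
By \eqref{e:palm}, \eqref{e:Delta} and \eqref{e:hatu}, it follows that $\int_{\omega\sim n}\E H(\omega)\,d\nu=o(1)$.

\emph{Step 2: particles of the system.} Adding $\omega$ to the system changes $H(\omega)$ by at most $w(\omega,\xi)$. By Mecke's equation,
\[
\E\sum_{\omega'\sim n}1\wedge H(\omega')\le N\int_{\omega\sim n}\E\big[H(\omega)+1\wedge w(\omega,\xi)\big]\,d\nu ,
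\]
where the sum is over free particles. The term involving $w$ is at most $N\int_{-\infty}^{n+1}\min(Ce^{-c(n-t)},C\eps)\,dt=o(N)$, by Lemma \ref{L:extra}. So for fixed $\delta>0$, the set $\mathcal B_0$ of free particles with $H>\delta$ satisfies $\E|\mathcal B_0|=o(N)$.

\emph{Step 3: the extra particle avoids $\mathcal B_0$.} Consider the graph whose vertices are the free particles present at some time in $[n-j,n+1]$, and whose edges are the rings in that interval. By Mecke's equation and \eqref{e:palm}, the degree of a particle with path $\omega'$ is Poisson with mean at most $C\K(\omega')$. Hence the sum over all vertices of $\deg^2+\K^2$ has mean at most $C_jN$.

Let $\mathcal B_{i+1}$ consist of $\mathcal B_i$ and its neighbors. By Cauchy--Schwarz,
\[
\E|\mathcal B_{i+1}|\le\E|\mathcal B_i|+(C_jN\,\E|\mathcal B_i|)^{1/2}.
\]
So $\E|\mathcal B_i|=o(N)$ for every fixed $i$. The $\nu\otimes\P$-measure of the event that $\omega$ rings with a particle of $\mathcal B_i$ is at most
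\[
\frac CN\,\E\sum_{\omega'\in\mathcal B_i}\K(\omega')=o(1).
\]
Suppose that this event fails, that $\mathsf n\le i$, and that $H(\omega)\le\delta$. Then every particle followed by $\xi$ up to time $n+1$ has $H\le\delta$, and so $|D_n|\le(i+1)\delta$. Let $N\to\infty$, then $\delta\to0$, and then $i\to\infty$, using $\P(\mathsf n>i)\le Ce^{-ci}$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:add}]
We have $\nabla_s\log\E e^{s\cdot Q_T}=\E^sQ_T$. By \eqref{e:GNZ} and \eqref{e:small},
\[
\frac{\E^sQ_T}{NT}=\frac1T\,\E^s\int Q\,d\rho=\frac1T\,\E^s\int Q\,d\hat\rho+o(1).
\]
The $\hat\rho$-mass of the dimers that end in $[0,T]$ is $\frac b2\int_0^T\<\ell,\phi_t\otimes\phi_t\>\,dt$. By mass balance for $\phi$, the mass of the $\pm$ monomers that end in $[0,T]$ is
\[
e^{s_\pm}\Big(\int_0^T\<g-\phi_t\,\ell\hat u_t,\1_{E_\pm}\>\,dt+\<\phi_0-\phi_T,\1_{E_\pm}\>\Big).
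\]
Insert $\hat u=\phi\psi+e$ and compare with \eqref{e:grad}. Proposition \ref{P:stab} and \eqref{e:small} give
\[
\Big|\frac{\E^sQ_T}{NT}-\nabla\mu(s)\Big|\le o(1)+\frac CT+\frac CT\int\min(T,|r|+1)\,\mathsf k(dr).
\]
The right side tends to $0$ as $N,T\to\infty$, uniformly in $|s|<s_*$. Integrate along the segment from $0$ to $s$, and use Proposition \ref{P:eq} to pass to $\ell_\infty$. The derivatives at $0$ are given by Lemma \ref{L:mu}.

Since $\Sigma_{++}=J_++\<\ell,uh\otimes uh\>>0$, the function $\mu(\cdot,0,0)$ is strictly convex near $0$. The tail asymptotics follow from the usual exponential change of measure, which only requires convergence on an interval to a differentiable strictly convex limit \cite{PS}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:field} and \ref{T:noise}]
For Theorem \ref{T:field}(i), start with the particles born after time $0$. Add the earlier ones one at a time, going backwards in time. By Mecke's equation and Lemma \ref{L:extra}, the expected number of additions whose effect lasts until time $t$ is at most $CN\int_{-\infty}^0e^{-c(t-r)}\,dr$. This proves (i). Part (ii) is \eqref{e:LLN} with $f(\pi)=\<f,\pi_0\>$. The convergence of $\E Q_T/(NT)$ was shown in the preceding proof.

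For the central limit theorems, consider
\[
\mathcal O=\sum_j\<f_j,\eta_{t_j}\>+s\cdot Q_T ,
\]
with finitely many distinct times $t_j$. There are two cases: (a) $s=0$; (b) all $f_j=0$, $s\in\R^3$ is fixed and $T\to\infty$. Put $\mathsf T=1$ in case (a) and $\mathsf T=T$ in case (b). Constants may now depend on the $f_j$, the $t_j$ and $s$.

\emph{Step 1: the response function.} By Lemma \ref{L:switch} with $\alpha=u$, there is a unique bounded solution of
\begin{align*}
v_t(x)&=\sum_{t_j>t}P_{t_j-t}f_j(x)+s_\pm\P_x(t+\zeta\in[0,T])+\int_0^\infty P_r\,\ell[(1\otimes u)\theta_{t+r}](x)\,dr,\\
\theta_t&=s_0\1_{[0,T]}(t)-v_t\oplus v_t .
\end{align*}
In case (a), $v_t=\sum_{t_j>t}U_{t_j-t}f_j$. In case (b), the lemma shows that $v_t=0$ for $t>T$, that $\|v_t\|\le Ce^{ct}$ for $t<0$, and that $\|v_t-v^s\|\le Ce^{-c(T-t)}$ on $[0,T]$.

We can therefore choose summable $W_n$ with $\sum W_n^2\le C\mathsf T$ that bound $\|v_t\|$, $\|\theta_t\|$ and $|s|\1_{[0,T]}(t)$ on $[n,n+1]$, as well as $\|f_j\|$ when $t_j\in[n,n+1]$.

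\emph{Step 2: a martingale.} For a free path $\omega$, let $Z_t$ be $v_t(\omega_t)$ before harvest. After harvest, let $Z_t$ be $s_\pm$ if the harvest time lies in $[0,T]$, and $0$ otherwise. By the Markov property,
\[
M_t^\omega=Z_t-Z_{t_\omega}+\sum_{t_j\le t}f_j(\omega_{t_j})+\int_{t_\omega}^t\ell[(1\otimes u)\theta_r](\omega_r)\,dr
\]
is a martingale. Its jumps are bounded. It has no fixed time of discontinuity, because the filtration of a Hunt process is quasi-left continuous.

Let $M$ be the sum of three martingales:
\begin{itemize}
\item the sum of all the $M^\omega$, each stopped when its particle is annihilated;
\item the sum of $v$ over births, compensated by $N\int\<g,v_t\>\,dt$;
\item the sum of $\theta$ over annihilations, compensated by $\frac1{2N}\int\<\ell\theta_t,\eta_t\otimes\eta_t\>\,dt$.
\end{itemize}
At an annihilation, $v_t\oplus v_t+\theta_t=s_0\1_{[0,T]}(t)$. Adding up the terms gives $M_\infty=\mathcal O-R+\text{const}$, with $R$ as in Theorem \ref{T:BG}. Hence
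\begin{equation}\label{e:dec}
\mathcal O-\E\mathcal O=M_\infty+(R-\E R),\qquad\Var R=o(1)\,N\mathsf T .
\end{equation}

\emph{Step 3: its quadratic variation.} The martingales $M^\omega$ of different particles are independent and have no common jumps. Birth and annihilation times have conditional densities. So all covariations vanish, and $[M]_\infty=\sum_{\pi\in\H}F(\pi)$. Here $F(\pi)$ is the sum over the members of $Z_{t_\omega}^2+[M^\omega]_{\rm end}$, plus the final value of $\theta^2$ if $\pi$ is a dimer.

Let $F_n$ be the contribution of the time interval $[n,n+1)$ to $F$. On that interval the oscillation of $M^\omega$ is at most $CW_nS(\omega|_{[n,n+1]})$. The Burkholder--Davis--Gundy inequality and \eqref{e:mol} give $\int F_n^2S\,dz_0\le CW_n^4$. Summing \eqref{e:LLN} over $n$, we obtain
\[
\E\Big|\frac{[M]_\infty}N-\int F\,d\bar\rho\Big|=o(1)\,\mathsf T .
\]

By It\^o's formula, up to a martingale,
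\[
Z_{t_\omega}^2+[M^\omega]_{\rm end}=Z_{\rm end}^2+2\int v_t(\omega_t)\,\ell[(1\otimes u)\theta_t](\omega_t)\,dt+\sum_j(f_j^2+2f_jv_{t_j})(\omega_{t_j}).
\]
Integrate this against $\bar\rho$, under which the members are free paths killed at rate $\ell u$. After symmetrization, the terms that contain $\ell$ give the time integral of $\frac12\<\ell\,u\otimes u,\cdot\>$ applied to
\[
v^2\oplus v^2+2\theta(v\oplus v)+\theta^2=s_0^2\1_{[0,T]}-2\,v\otimes v .
\]
Therefore
\[
\int F\,d\bar\rho=\sum_j\<f_j^2+2f_jv_{t_j},u\>+T\sum_{i\in\{+,-,0\}}J_is_i^2-\int\big\<\ell,(uv_t)\otimes(uv_t)\big\>\,dt .
\]
In case (a), this is the variance prescribed in Theorem \ref{T:field}(iii). In case (b), it is $T\,s\cdot\Sigma s+O(1)$. By Proposition \ref{P:eq}, after division by $\mathsf T$ these quantities converge to their values for $\ell_\infty$.

\emph{Step 4: conclusion.} The jumps of $M/\sqrt{N\mathsf T}$ tend to zero uniformly, and its total quadratic variation converges in $L^1$ to a constant. By the martingale central limit theorem \cite{He}, $M_\infty/\sqrt{N\mathsf T}$ converges to the centered normal law with that variance. Its variance converges as well. By \eqref{e:dec}, the same holds for $(\mathcal O-\E\mathcal O)/\sqrt{N\mathsf T}$. The Cram\'er--Wold device and polarization complete the proof.
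\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dpt}]
Take $\ell=\ell_\infty$ and $s=(0,0,s_0)$. Here $G(x,0)=2(1-|x|)$ and $Gg(0)=3/4$. For small $s_0$, uniqueness implies that the solution of \eqref{e:tilt} is symmetric under $x\mapsto-x$. Its values $\phi,\psi$ at the interface satisfy
\[
\phi=\tfrac34-2\lambda\phi^2\psi,\qquad\psi=1+2\lambda\phi(b-\psi^2),\qquad\mu=\big(\tfrac34-\tfrac\phi2\big)(\psi-1).
\]
Put $y=1+2\lambda\phi\psi$ and $L=3\lambda/2$. Then
\[
\phi=\frac3{4y},\qquad\psi=\frac{y+Lb}{y^2},\qquad L^2b=y(y^3-y^2-L).
\]
Let $y_0>1$ solve $y_0^3-y_0^2=L$. Since $L\ge150$, we have $y_0>5$. On $[y_0,\infty)$ the function $y(y^3-y^2-L)$ increases from $0$ to $\infty$ and has a positive derivative. So $y$, and hence $\mu$, extends analytically to all $s_0\in\R$. As $s_0\to-\infty$,
\[
\mu(0,0,s_0)\to-\tfrac34\Big(1-\frac1{2y_0}\Big)\Big(1-\frac1{y_0}\Big)<-0.54 .
\]

On the other hand, $Q_T^0=0$ if no negative free particle is present during $[0,T]$. This event has probability $\exp(-NT/2-O(N))$. So every limit point is at least $-1/2$ everywhere. By Theorem \ref{T:add}, it agrees with $\mu$ near $0$. If it were analytic on $(-\infty,0)$, it would agree with the continuation of $\mu$ there, which is impossible.
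\end{proof}

\begin{remark}\rm
The last proof shows why the symmetric branch fails. To avoid annihilations, it is eventually cheaper to suppress one species than to keep both away from the interface. We have not determined the generating function beyond the transition.
\end{remark}

\end{document}
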